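\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\e}[1]{\mathbf{e}\left(\textstyle#1\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A sum of squares and noncongruence representations for minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Krauel and Marks that, for Virasoro minimal models $V(p,q)$ with $p$ and $q$ powers of primes greater than three, the $1$-point functions of most irreducible modules $L_{m,n}$ carry a noncongruence representation of the modular group. Summing the squares of the exponents of the $T$-matrix shows that, for odd $p,m,n$, a congruence kernel forces $p$ to divide $3(m-2)(m-1)m(m+1)(m+2)$. The theorem follows at once, under weaker hypotheses. The argument uses neither the classification of the representations of $\SL_2(\Z/N\Z)$ nor any irreducibility statement.
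\end{abstract}

\section{Introduction}

This note is motivated by the question of why the modular group representations attached to intertwining operators so rarely have a congruence kernel. (A representation of $\G=\SL_2(\Z)$ is called \emph{congruence} if it is trivial on
\[
\G(N)=\{\gamma\in\G\mid\gamma\equiv I\pmod N\}
\]
for some $N\geq1$, and \emph{noncongruence} otherwise.) For the ordinary trace functions of a rational, $C_2$-cofinite, self-dual simple vertex operator algebra (VOA), the representation is congruence \cite{DLN}. Krauel and Marks \cite{KM} found very different behavior for traces of intertwining operators. They attach a representation $\rho_{m,n}$ of $\G$ to the irreducible module $L_{m,n}$ of the Virasoro minimal model $V(p,q)$, where $p,m,n$ are odd, and their main result in arbitrary dimension is the following.

\begin{thm}[{\cite[Theorem 3.17]{KM}}]\label{thm:KM}
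Let $p=r^a$ and $q=s^b$ for distinct primes $r,s>3$, and put $\alpha=\lceil r^{a-2}\rceil$, $\beta=\lceil s^{b-2}\rceil$. Let $m,n$ be odd with $\alpha\leq m\leq p-4$ and $\beta\leq n\leq q-4$. If $m>\alpha$ or $n>\beta$, then $\rho_{m,n}$ is noncongruence.
\end{thm}

The argument in \cite{KM} shows that $8pq$ divides the level of $\rho_{m,n}$, and then compares $\dim\rho_{m,n}$ with a product of minimal dimensions taken from the Nobs--Wolfart classification of the irreducible representations of $\SL_2(\Z/r^t\Z)$. This product bound applies to irreducible representations, and the irreducibility of $\rho_{m,n}$ is checked there only in dimension less than four. The analogous result of Krauel, Shafiq and Wood \cite{KSW} for affine $\mathfrak{sl}_2$ takes irreducibility as a hypothesis. In a related direction, Korinman \cite{Kor} uses irreducibility and an indefinite Hermitian form to prove that certain quantum representations for the one-holed torus have infinite image.

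The proof given here looks only at the eigenvalues of $\rho_{m,n}(T)$, where $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. It starts from a known test: a congruence representation takes conjugate values at $T$ and $T^{b^2}$ whenever $b$ is prime to the level. This symmetry is central to the work of Coste and Gannon \cite{CG}. It is used as a noncongruence test for torus $1$-point functions by Gaberdiel and Lang \cite[Appendix C]{GL}, who attribute it to Gannon. What we add is a way to apply the test in all dimensions at once. With $b\equiv2\pmod p$, it says that a certain list of residues modulo $p$ is permuted by multiplication by $4$, so that $p$ divides $15$ times the sum of their squares. That number turns out to be $6$ times a product of five consecutive integers.

In this argument $\alpha$ and $\beta$ play no role, and a hypothesis on just one of the pairs $(p,m)$, $(q,n)$ is enough (Theorem \ref{thm:main}). In particular we obtain the following statement, which contains Theorem \ref{thm:KM} and extends \cite[Corollary 1.1]{KM} from primes to prime powers.

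\begin{cor}\label{cor:four}
Let $p$ and $q$ be powers of distinct primes greater than three, and let $m,n$ be odd with $0<m<p$ and $0<n<q$. If $\rho_{m,n}$ is congruence, then $m\in\{1,p-2\}$ and $n\in\{1,q-2\}$.
\end{cor}

We quote only the facts needed to define $\rho_{m,n}$, namely the basic representation theory of $V(p,q)$, including its fusion rules, and the modular invariance of $1$-point functions. No result of \cite{KM} is assumed. Subsection \ref{sub:low} applies the same test in dimensions two and three, and is not needed for the results above.

\section{Preliminaries}

Write $\e{t}=e^{2\pi it}$. Let $V$ be a simple, rational, $C_2$-cofinite VOA of CFT type with central charge $\mathbf{c}$. Let $U$ be an irreducible $V$-module, and let $u\in U$ be a primary vector of weight $h$, so that $L(0)u=hu$ and $L(l)u=0$ for $l>0$. If $W$ is an irreducible $V$-module and $\Y$ is an intertwining operator of type $\binom{W}{U\,W}$, we write
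\[
\Y(u,z)=\sum_{k\in\Z}u_kz^{-k-h}.
\]
The mode $u_k$ lowers weights by $k$. The \emph{$1$-point function} of $\Y$ is
\[
S_\Y(u,\tau)=\tr|_W\,u_0\,\e{\left(L(0)-\frac{\mathbf{c}}{24}\right)\tau},
\]
and we let $\mathcal{C}^u$ be the span of these functions over all $W$ and $\Y$.

By a theorem of Miyamoto \cite{Miy} (see also \cite[Theorem 5.1]{Yam} and \cite{Hua}), the functions in $\mathcal{C}^u$ are holomorphic on the upper half-plane, and $\mathcal{C}^u$ is preserved by $f(\tau)\mapsto(c\tau+d)^{-h}f(\gamma\tau)$ for every $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\G$. As in \cite{KM}, we use the multiplier system of $\eta^{2h}$, where $\eta$ is Dedekind's function. Thus a column vector $F$ whose entries are a basis of $\mathcal{C}^u$ determines a representation $\rho$ of $\G$ by
\begin{equation}\label{eq:rho}
(\eta^{-2h}F)(\gamma\tau)=\rho(\gamma)\,(\eta^{-2h}F)(\tau).
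\end{equation}
Note that $\eta^{2h}(\tau+1)=\e{\frac{h}{12}}\eta^{2h}(\tau)$.

We will use Gannon's test \cite[Appendix C]{GL} in the following form.

\begin{lem}\label{lem:test}
Let $\rho$ be a congruence representation of $\G$, and suppose that
\[
\rho(T)^k=\diag\left\{\e{\frac{a_1}{\ell}},\dots,\e{\frac{a_s}{\ell}}\right\}
\]
for integers $k,\ell\geq1$ and $a_1,\dots,a_s$. If $b$ is prime to $\ell$, then multiplication by $b^2$ preserves the multiset of residues $a_1,\dots,a_s$ modulo $\ell$.
\end{lem}

\begin{proof}
Take a multiple $N$ of $\ell$ with $\G(N)\subseteq\ker\rho$. By the Chinese remainder theorem we may change $b$ by a multiple of $\ell$ to make it prime to $N$. Choose integers $c,d$ with $bd-cN^2=1$. Then $\gamma=\left(\begin{smallmatrix}b&N\\cN&d\end{smallmatrix}\right)$ lies in $\G$ and reduces to $\diag\{b,b^{-1}\}$ modulo $N$, so $\gamma T\gamma^{-1}\equiv T^{b^2}\pmod N$. Hence $\rho(T)^k$ and $\rho(T)^{kb^2}$ are conjugate, and have the same eigenvalues with the same multiplicities.
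\end{proof}

\section{Minimal models and noncongruence representations}

We begin by computing $\rho_{m,n}(T)$. This matrix also appears in \cite{KM}; we derive it in coordinates centered at the middle of the Kac table, which makes the later sum easy to evaluate.

Let $p,q\geq2$ be coprime. The minimal model $V(p,q)$ is the simple Virasoro VOA of central charge $\mathbf{c}=1-6(p-q)^2/pq$. It is rational \cite{Wang} and $C_2$-cofinite \cite[Section 12]{DLM}. By \cite{Wang}, its irreducible modules are the irreducible highest weight Virasoro modules $L_{i,j}$ of highest weight
\[
h_{i,j}=\frac{(jp-iq)^2-(p-q)^2}{4pq},\qquad 0<i<p,\quad 0<j<q,
\]
and the only coincidences among them are $L_{i,j}=L_{p-i,q-j}$. Following \cite{KM}, \emph{we take $p,m,n$ to be odd throughout}, with $0<m<p$ and $0<n<q$. The fusion rules \cite[Theorem 4.3]{Wang} then say that the space of intertwining operators of type $\binom{L_{i,j}}{L_{m,n}\,L_{i,j}}$ has dimension one if
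\begin{equation}\label{eq:fusion}
m<2i<2p-m\quad\text{and}\quad n<2j<2q-n,
\end{equation}
and is zero otherwise. Let $u$ be a highest weight vector of $L_{m,n}$, put $h=h_{m,n}$, and let $\rho_{m,n}$ be the representation \eqref{eq:rho}.

The next fact is standard, and is derived from Zhu bimodules in \cite[Lemma 3.3]{KM}. Here is a direct argument.

\begin{lem}\label{lem:nonzero}
Let $w$ be a highest weight vector of $W=L_{i,j}$, and let $\Y$ be an intertwining operator of type $\binom{W}{L_{m,n}\,W}$. If $u_0w=0$, then $\Y=0$.
\end{lem}

\begin{proof}
Since $u$ is primary, the commutator formula reads
\begin{equation}\label{eq:comm}
[L(l),u_k]=\big((h-1)l-k\big)u_{k+l}.
\end{equation}
We have $u_kw=0$ for all $k\geq0$. If some $u_kw$ were nonzero, take the largest such $k$. By \eqref{eq:comm}, $u_kw$ would be a primary vector of greater weight than $w$, and so would generate a nonzero proper submodule of $W$. Therefore every $u_k$ kills $w$. The common kernel of the $u_k$ is a submodule, again by \eqref{eq:comm}, so $\Y(u,z)=0$. Finally, the associator formula shows that $\{v\in L_{m,n}\mid\Y(v,z)=0\}$ is a submodule. It contains $u$, so $\Y=0$.
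\end{proof}

Now put $\mu=p-m$ and $\nu=q-n$, so that $\mu$ is even, and set
\[
X=\{1,3,\dots,\mu-1\},\qquad Y=\{1-\nu,3-\nu,\dots,\nu-1\}.
\]

\begin{lem}\label{lem:T}
In a suitable basis, $\rho_{m,n}(T)=\diag\{\e{t_{x,y}}\}_{(x,y)\in X\times Y}$, where
\begin{equation}\label{eq:t}
t_{x,y}=\frac{q(3x^2+1-\mu^2)}{48p}+\frac{p(3y^2+1-\nu^2)}{48q}+\frac{\mu\nu-3xy-2}{24}.
\end{equation}
\end{lem}

\begin{proof}
In the coordinates $x=p-2i$ and $y=q-2j$, condition \eqref{eq:fusion} becomes $|x|<\mu$ and $|y|<\nu$. Here $x$ is odd, $y\equiv\nu-1\pmod2$, and $\pm(x,y)$ label the same module. So the modules satisfying \eqref{eq:fusion} are indexed by $X\times Y$. Choose a nonzero intertwining operator for each of them. The lowest weight space of $L_{i,j}$ is one-dimensional, so by Lemma \ref{lem:nonzero} the resulting $1$-point function has the form $\sum_{k\geq0}c_k\,\e{(h_{i,j}-\frac{\mathbf{c}}{24}+k)\tau}$ with $c_0\neq0$. Distinct modules have distinct highest weights, so these functions have distinct leading exponents and form a basis of $\mathcal{C}^u$.

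In this basis, \eqref{eq:rho} shows that $\rho_{m,n}(T)$ is diagonal with exponents $h_{i,j}-\frac{\mathbf{c}}{24}-\frac{h}{12}$. Since $2(jp-iq)=xq-yp$ and $np-mq=\mu q-\nu p$, these exponents equal
\[
\frac{(xq-yp)^2}{16pq}-\frac1{24}-\frac{(\mu q-\nu p)^2-(p-q)^2}{48pq}.
\]
Expanding the squares gives \eqref{eq:t}.
\end{proof}

\subsection{Dimensions two and three}\label{sub:low}

In low dimension, Lemma \ref{lem:test} can be applied by inspection. We illustrate this with the three families in which \cite[Theorems 3.12 and 3.13]{KM} find noncongruence representations.

\begin{prop}
The representation $\rho_{m,n}$ is noncongruence in each of the following cases:
\begin{enumerate}
\item[(i)] $(m,n)=(p-4,q-1)$ and $p>5$.
\item[(ii)] $(m,n)=(p-6,q-1)$ and $p>7$.
\item[(iii)] $(m,n)=(p-2,q-3)$ and $q>4$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\rho_{m,n}$ is congruence. In case (i) the exponents \eqref{eq:t} are $\frac{p\pm3q}{12p}$. Lemma \ref{lem:test} with $(k,\ell,b)=(4,3p,2)$ gives $12q\equiv\pm3q\pmod{3p}$, so $p$ divides $3$ or $5$.

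In case (ii) the exponents are $\frac{p-4q}{6p},\frac{p-q}{6p},\frac{p+5q}{6p}$. Taking $(k,\ell,b)=(2,3p,2)$ shows that $-16q$ is congruent to $-4q$, $-q$ or $5q$ modulo $3p$, so $p$ divides $4$, $5$ or $7$.

In case (iii), $q$ is even and the exponents are $\frac{p+5q}{12q},\frac{2(q-p)}{12q},\frac{p-q}{12q}$. Only the middle numerator is even, so it is fixed modulo $12q$ by the square of every unit. Hence every unit modulo the order of $\e{\frac{q-p}{6q}}$ has square $1$. This order therefore divides $24$, which gives $q\mid4$. In each case we have a contradiction.
\end{proof}

Case (iii) improves on the condition $q\nmid2^6\cdot3^3\cdot5^2\cdot7^2$ of \cite[Theorem 3.13]{KM}. That theorem allows $p=7$ in case (ii), but an exception is needed there: $(p,q)=(7,2)$ gives the vacuum module $L_{1,1}$, whose representation is congruence \cite{DLN}.

\subsection{Arbitrary dimension}

In general, instead of matching the exponents one by one, we add up their squares.

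\begin{thm}\label{thm:main}
Let $p,q\geq2$ be coprime, with $p,m,n$ odd. If $\rho_{m,n}$ is congruence, then
\begin{equation}\label{eq:div}
p\mid3(m-2)(m-1)m(m+1)(m+2).
\end{equation}
In particular, if $p$ is a power of a prime greater than three and $3\leq m\leq p-4$, then $\rho_{m,n}$ is noncongruence for all $q$ and $n$.
\end{thm}

\begin{proof}
Put $A=\mu^2-1$ and $f(x)=3x^2-A$. By \eqref{eq:t}, the diagonal entries of $\rho_{m,n}(T)^{48q}$ are the numbers $\e{q^2f(x)/p}$ for $x\in X$, each listed $\nu$ times. Suppose that $\rho_{m,n}$ is congruence, and apply Lemma \ref{lem:test} with $(k,\ell,b)=(48q,p,2)$. After dividing all multiplicities by $\nu$ and cancelling the unit $q^2$, we find that the multiset $\{f(x)\bmod p\}_{x\in X}$ is preserved by multiplication by $4$. Thus $\sum(4f(x))^2\equiv\sum f(x)^2\pmod p$, that is,
\[
15\sum_{x\in X}f(x)^2\equiv0\pmod p.
\]
The usual formulas for sums of powers of consecutive odd numbers read
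\[
\sum_{x\in X}1=\frac{\mu}{2},\qquad\sum_{x\in X}x^2=\frac{\mu A}{6},\qquad\sum_{x\in X}x^4=\frac{\mu A(3A-4)}{30}.
\]
Since $f(x)^2=9x^4-6Ax^2+A^2$, they give
\[
15\sum_{x\in X}f(x)^2=6\mu A(A-3)=6\mu(\mu^2-1)(\mu^2-4).
\]
As $p$ is odd and $\mu\equiv-m\pmod p$, this proves \eqref{eq:div}.

A prime greater than three divides at most one of five consecutive integers. So if $p$ is a power of such a prime, \eqref{eq:div} forces $p$ to divide one of $m-2,\dots,m+2$. This is impossible when $3\leq m\leq p-4$, because all five then lie strictly between $0$ and $p$.
\end{proof}

It remains to deduce the two statements of the introduction.

\begin{proof}[Proof of Corollary \ref{cor:four} and Theorem \ref{thm:KM}]
Suppose that $\rho_{m,n}$ is congruence. Since $m$ is odd, Theorem \ref{thm:main} gives $m\in\{1,p-2\}$. Interchanging $(p,m)$ with $(q,n)$ changes neither $\mathbf{c}$ nor $h$, so it leaves the VOA, the module and the representation unchanged. Since $q$ is odd, Theorem \ref{thm:main} applies again and gives $n\in\{1,q-2\}$. This is Corollary \ref{cor:four}.

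In Theorem \ref{thm:KM} we have $\alpha,\beta\geq1$, so its hypotheses imply $1<m\leq p-4$ or $1<n\leq q-4$. By Corollary \ref{cor:four}, $\rho_{m,n}$ is noncongruence.
\end{proof}

\end{document}
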